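# Graph-based change-point detection under serial dependence

Claude

*Autonomous unpublished manuscript*

## Abstract

Edge-count tests on similarity graphs are calibrated by permutation, and their theory assumes independent observations. We prove that their null limit survives serial dependence. Consider a finite-dimensional stationary sequence with joint densities and β-mixing coefficients $O(r^{-\gamma})$, $\gamma>1$. After one observable constant is subtracted, the edge-count processes of the $k$-MST converge to the same Gaussian processes as for independent data. No long-run variance, block length or moment condition is involved, and the result fails at $\gamma=1$. For a class of sequences that includes Gaussian vector ARMA processes, the constant is negligible, so the unmodified permutation tests are asymptotically exact. We also give a test that is valid in any Polish space and any dimension, and a multiple change-point procedure with error control.

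## 1 Introduction

Long sequences of complex observations are now routine. Neural probes record hundreds of spike trains at once, and communication networks are observed day after day. A basic task is to find the times at which the distribution changes. Consecutive observations are rarely independent, however, and persistence is easily mistaken for change.

Consider observations $\mathbf y_1,\dots,\mathbf y_n$ in a Polish metric space $(\mathcal Y,d)$ with
$$\mathbf y_i=\mathbf y_i^{(j)},\qquad \tau_j<i\le\tau_{j+1},\quad j=0,\dots,m, \tag{1}$$
where $\tau_0=0$ and $\tau_{m+1}=n$. The sequences $\mathbf y^{(0)},\dots,\mathbf y^{(m)}$ are jointly stationary, with unknown marginal laws $F_j\ne F_{j+1}$. We want to test whether $m=0$, and to estimate the change-points, without modelling the dependence.

For independent data, nonparametric methods use energy distances (Matteson and James, 2014), kernels (Arlot et al., 2019) or similarity graphs. The graph-based approach goes back to Friedman and Rafsky (1979). Chen and Zhang (2015) and Chu and Chen (2019) turned it into scan statistics with distribution-free limits, and Zhang and Chen (2021) built a multiple change-point framework on these scans. This graph-based theory rests on exchangeability, which serial dependence destroys.

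Methods for dependent data adjust for the dependence. Chen (2019) proposed circular block permutation for edge counts and derived the limit under that resampling law, examining the level under dependence by simulation. McGonigle and Cho (2025) use a bootstrap. Zhang, Zhu and Shao (2026) combine sample splitting with self-normalization, under moment conditions. A recent scan on the shortest Hamiltonian path (arXiv:2612.23958) works with interlaced subsequences. On the other hand, kernel statistics with a shrinking bandwidth are known to behave as if the data were independent (Hart, 1996; Fan and Li, 1999). The arguments for this "whitening" use an explicit U-statistic form, which a minimum spanning tree does not have. To our knowledge, the null law of its edge counts under dependence has not been determined.

In this paper, we determine that law (Section 2). Dependence shifts the weighted edge-count process by one observable constant and asymptotically does nothing else (Theorem 1). The shift vanishes for standard time series models (Theorem 2), and the mixing exponent is sharp (Theorem 3). A studentized version needs no densities and allows the sample space to change with $n$ (Theorem 4). Section 3 treats multiple change-points. The proofs are in the Appendix.

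## 2 Edge-count Scans for Dependent Data

### 2.1 Notations and Graph-based Single Change-point Detection

In this section $(\mathbf y_i)_{i\in\mathbb Z}$ is stationary with marginal law $F$. Let $\beta(r)$ be the total variation distance between the joint law of $(\mathbf y_i)_{i\le0}$ and $(\mathbf y_i)_{i\ge r}$ and the product of their laws.

**Condition 1.** $\beta(r)\le C_0r^{-\gamma}$ for some $\gamma>1$. Without loss of generality $\gamma<2$, and we put $\eta=(\gamma-1)/(\gamma+1)$.

**Condition 2.** For every $\ell$, the law of $(\mathbf y_1,\dots,\mathbf y_\ell)$ is absolutely continuous with respect to $F^{\otimes\ell}$.

Condition 2 holds if the finite-dimensional laws have Lebesgue densities. It always holds for countable-valued data, such as spike counts or unweighted networks.

Let $G$ be a similarity graph on $\{1,\dots,n\}$, with $|G|$ edges and degrees $|G_i|$, and let $V_G=\sum_i|G_i|^2-4|G|^2/n$. Let $R_1(t)$ and $R_2(t)$ count the edges within $[1,t]$ and within $[t+1,n]$. Chu and Chen (2019) write the generalized edge-count statistic as $S=Z_w^2+Z_{\rm diff}^2$. Here $Z_w$ and $Z_{\rm diff}$ standardize $\{(n-t-1)R_1+(t-1)R_2\}/(n-2)$ and $R_1-R_2$ by their permutation moments.

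Put $u=t/n$ and $\psi_i=1\{i\le t\}-u$, and define
$$Q(t)=\sum_{(i,j)\in G}\psi_i\psi_j=(1-u)R_1+uR_2-u(1-u)|G|,\qquad D(t)=\sum_i|G_i|\psi_i .$$
We scan over $\epsilon\le u\le1-\epsilon$. For bounded degrees and $|G|\ge cn$, the moment formulas of Chu and Chen give
$$Z_w(t)=\frac{Q(t)}{u(1-u)\sqrt{|G|}}+O(n^{-1/2}),\qquad Z_{\rm diff}(t)=\frac{D(t)\sqrt{1-1/n}}{\sqrt{u(1-u)V_G}}. \tag{2}$$
Their limits under the permutation null (Chu and Chen, 2019, 2023) can be written as
$$Z_w^*(u)=W_1(s^2)/s,\qquad Z_{\rm diff}^*(u)=W_2(s)/\sqrt s,\qquad s=u/(1-u),$$
with independent Brownian motions $W_1,W_2$. The symbol $\Rightarrow$ denotes weak convergence of processes on $[\epsilon,1-\epsilon]$ in the uniform metric, with $t=\lfloor nu\rfloor$.

Let $w=\lfloor n^{2/3}\rfloor$. Call a pair of indices *short* if $|i-j|\le w$, and *long* otherwise. Let $\rho$ be the fraction of pairs that are short, and let $c_t$ be the average of $\psi_i\psi_j$ over long pairs. Define
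$$B=\sum_{(i,j)\in G}\frac{1\{|i-j|\le w\}-\rho}{1-\rho},\qquad Q^\circ(t)=\sum_{(i,j)\in G\text{ long}}(\psi_i\psi_j-c_t),\qquad Z_w^\circ(t)=\frac{Q^\circ(t)}{u(1-u)\sqrt{|G|}}.$$
Thus $B$ is the excess number of short edges. The statistic $Z_w^\circ$ discards short edges, following the idea of Theiler (1986).

### 2.2 Graph Choice

A graph rule may use independent uniform marks $\omega_1,\dots,\omega_n$, drawn independently of the data. We call it *$\Delta$-stable* if:

- permuting the marked observations permutes the graph;
- all degrees are at most $\Delta$;
- changing one observation changes at most $\Delta$ edges.

For the $k$-MST, the union of $k$ successive edge-disjoint minimum spanning forests, we order pairs by distance and break ties by $|\omega_i-\omega_j|$.

Say that $\mathcal Y$ has the *cone property* with constant $\kappa$ if, for each $z$, the set $\mathcal Y\setminus\{z\}$ is a union of $\kappa$ sets within each of which $d(x,x')<\max\{d(x,z),d(x',z)\}$. A normed space of dimension $q$ has this property with $\kappa=7^q$: cover its unit sphere by sets of diameter less than one and take the cones they generate.

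**Lemma 1.** *Under the cone property, the $k$-MST is $4(\kappa+2)k^2$-stable for $n\ge2(\kappa+2)k^2+2$.*

### 2.3 Null Distribution

**Theorem 1.** *Let a fixed stationary sequence satisfy Conditions 1 and 2.*

*(a) Let $G$ be $\Delta$-stable with $\Delta$ fixed, and let $\mathbf P(|G|\ge cn)\to1$ for some $c>0$. Then*
$$\max_t\Big|Z_w(t)-\frac{B}{\sqrt{|G|}}-Z_w^\circ(t)\Big|\xrightarrow{P}0\qquad\text{and}\qquad Z_w^\circ\Rightarrow Z_w^*.$$

*(b) Let $G$ be the $k$-MST in a space with the cone property, with $k$ fixed, and let $\mathbf P(V_G\ge cn)\to1$. Then*
$$\Big(Z_w-\frac{B}{\sqrt{|G|}},\ Z_{\rm diff}\Big)\Rightarrow(Z_w^*,Z_{\rm diff}^*).$$

**Remark 1.** The corrected statistic $\tilde S=(Z_w-B/\sqrt{|G|})^2+Z_{\rm diff}^2$ can therefore be scanned with the critical values for independent data. The lower bound on $V_G$ corresponds to the nondegeneracy condition of Chu and Chen (2019).

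The limit for the adjacent sum in Zhang and Chen (2021) also extends. Over $m$ disjoint growing intervals, each split at a fixed relative position, the sum of the $\tilde S$ values tends to $\chi^2_{2m}$. Indeed, the coupling in Appendix A.2 makes the intervals independent by altering $O_P(1)$ observations.

Often no correction is needed.

**Theorem 2.** *Let $G$ be the $k$-MST in a space with the cone property, with $k$ fixed. Suppose that $\beta(r)$ decays geometrically, and that $(\mathbf y_0,\mathbf y_r)$ has a density $f_r$ with respect to $F\otimes F$ such that $\sup_{r\ge1}\int f_r^p\,d(F\otimes F)<\infty$ for some $p>2$. Then $B=o_P(\sqrt n)$.*

**Remark 2.** Under Theorems 1 and 2 together, the sampling law and the permutation law of the scan have the same limit. For the permutation law, apply Lemmas 3 and 4 below with blocks of length one. The unmodified permutation tests are then asymptotically exact.

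This covers causal stationary Gaussian vector ARMA processes with nonsingular innovations. They are geometrically mixing (Mokkadem, 1988). If $\varrho<1$ bounds the canonical correlations of all pairs $(\mathbf y_0,\mathbf y_r)$, any $p\in(2,1+1/\varrho)$ works. So the excess rejections that Chen (2019) observed for a Gaussian autoregression are, for the weighted statistic, a finite-sample effect.

**Theorem 3.** *For all $x,\delta>0$ there is a real stationary sequence that satisfies Condition 2 and $\beta(r)=O(1/r)$, and whose MST has*
$$\limsup_n\mathbf P\big(|Z_w^\circ(\lfloor n/2\rfloor)|>x\big)\ge1-\delta .$$

### 2.4 General Spaces and Growing Dimension

Without Condition 2, we estimate the variances from blocks. Split the indices into consecutive blocks of length $\ell$, ignoring an incomplete last block. Let $G[a,b]$ count the edges between blocks $a$ and $b$. Let $r_a$ be the total degree of block $a$, and let $\bar r$ be the average of the $r_a$. Put
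$$\hat\sigma_w^2=\sum_{a<b}G[a,b]^2,\qquad \hat\sigma_d^2=\sum_a(r_a-\bar r)^2 .$$

**Theorem 4.** *Let the space, the stationary law and a $\Delta$-stable rule depend on $n$, with Condition 1 holding for fixed $C_0$ and $\gamma$. Let $\ell$ be a power of two with $\Delta\ell\le n^{1/20}$ and $\Delta^2=o(\ell^\eta)$. If $\hat\sigma_w^2,\hat\sigma_d^2\ge cn$ with probability tending to one, then*
$$\Big(\frac{Q^\circ}{u(1-u)\hat\sigma_w},\ \frac{D}{\sqrt{u(1-u)}\,\hat\sigma_d}\Big)\Rightarrow(Z_w^*,Z_{\rm diff}^*).$$
*Each coordinate converges under its own lower bound alone.*

If $\Delta=n^{o(1)}$, one can take $\ell\asymp n^{1/25}$.

A stable graph is available in every space. Use the marks to assign the observations uniformly to $\lceil n/g\rceil$ groups. Build the $k$-MST within each group, leaving groups of more than $2g$ members without edges. This rule is $4kg$-stable. Related devices appear in Zaremba et al. (2013) and Leung (2022).

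**Corollary.** *For this graph, with $k$ fixed and $2\le g=n^{o(1)}$, Condition 1 alone implies $Z_w^\circ\Rightarrow Z_w^*$. The space and its dimension may depend on $n$ in any way.*

## 3 Multiple Change-point Detection

Fix an integer $J$ and a level $\alpha$, and take $\epsilon=0.1$. We use one layer of overlapping intervals, as in seeded binary segmentation (Kovács et al., 2023).

### 3.1 Step 1: Candidate Interval Search

For $l=1,\dots,J-1$, build the $k$-MST on $(\lfloor(l-1)n/J\rfloor,\lfloor(l+1)n/J\rfloor]$ and compute $Z_w^\circ$ for that subsequence. Flag the interval if $\max_tZ_w^\circ(t)$ exceeds the upper $\alpha/(J-1)$ quantile of $\sup_uZ_w^*(u)$.

### 3.2 Step 2: Merging and Localization

Merge overlapping flagged intervals, and let $\hat m$ be the number of merged intervals. On each of them, rebuild the graph and let $\hat\tau_j$ maximize $Z_w^\circ$.

**Theorem 5.** *In model (1), let $\mathcal Y$ have the cone property. Suppose that the joint sequence satisfies Condition 1 and each $\mathbf y^{(j)}$ satisfies Condition 2. Let $\tau_j=\lfloor n\theta_j\rfloor$, where $\theta_{j+1}-\theta_j\ge4/J$ for $0\le j\le m$. Then, for every $\delta>0$,*
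$$\liminf_n\mathbf P\Big(\hat m=m,\ \max_j|\hat\tau_j-\tau_j|\le\delta n\Big)\ge1-\alpha .$$

## 4 Concluding Remarks

The permutation calibration of edge counts reaches well beyond exchangeable data, and $B/\sqrt{|G|}$ shows directly how much dependence has shifted the statistic. We recommend subtracting it even when Theorem 2 applies, since the shift can matter at moderate sample sizes.

Several questions remain. The ungrouped $k$-MST in high dimension can have hubs that are too large for Theorem 4. Theorem 5 concerns a fixed number of changes and gives no localization rate, and we have not analyzed the ep-BIC pruning of Zhang and Chen (2021). Long memory also remains open, although Theorem 3 shows that it would require further structure.

## Appendix: Proofs

Whenever we invoke symmetry, marks are permuted along with the observations. All coupled sequences share the same marks. We write $A(x)$ for the adjacency matrix built from a sequence $x$, and $\|\cdot\|$ for the $L^2$ norm of a random variable. In A.2–A.4, the constant $C$ depends only on $C_0,\gamma,\epsilon$.

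### A.1 Proof of Lemma 1

The *residual graph* at stage $j$ is the complete graph minus the first $j-1$ forests. One of its edges is left out of forest $j$ exactly when it is the last edge of a cycle in it. By induction on $j$, the residual graphs of a subsample are contained in those of the sample. Hence:

**(H)** An edge of the $k$-MST is an edge of the $k$-MST of every subsample containing its ends.

Fix a vertex $i$ and divide the others into $\kappa+2$ classes. Use the cones at $\mathbf y_i$, and for observations equal to $\mathbf y_i$ use the sign of $\omega_j-\omega_i$. If $j$ and $l$ are in one class, the pair $jl$ precedes the later of $ij$ and $il$.

So the neighbours of $i$ in forest $p+1$ that lie in one class form a clique in the union of the first $p$ forests. Such a clique has at most $\max(1,2p)$ vertices. Summing over $p<k$ bounds the degree by $\Delta_0=(\kappa+2)k^2$.

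On at least $2\Delta_0+1$ vertices the residual graphs are therefore connected, and $|G|=k(n-1)$. Deleting vertex $i$ destroys $|G_i|$ edges. By (H) and counting, it creates $|G_i|-k$ new ones. Changing an observation, with or without its mark, is a deletion followed by an insertion. ∎

### A.2 Cutting the sequence

We use the maximal coupling theorem of Goldstein and Berbee (Rio, 2017, Theorem 5.1). It gives a copy $(\mathbf y_i^*)$ of the sequence, independent of $(\mathbf y_i)_{i\le0}$, such that
$$\mathbf P(\mathbf y_i\ne\mathbf y_i^*\text{ for some }i\ge r)=\beta(r)\quad\text{for all }r\ge1 .$$
Apply it at each of several prescribed times with fresh randomization, keeping each copy up to the next time. This *cuts* a stationary stretch into independent stationary pieces. In a piece of length $h$, only the first $T\le h$ observations can be altered, where $\mathbf P(T\ge r)\le\beta(r)$. Thus
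$$\mathbf ET\le C,\qquad \mathbf ET^2\le Ch^{2-\gamma}. \tag{3}$$

For a power of two $L\le w$, let $K=\lfloor n/L\rfloor$. The *$L$-blocks* are $I_a=((a-1)L,aL]$ for $1\le a\le K$, and $I_0$ is the remainder.

Let $\bar L$ be the largest such $L$, and cut $\mathbf y$ at the multiples of $\bar L$ to obtain $\mathbf y^{\bar L}$. Given $\mathbf y^L$, cut it at the odd multiples of $L/2$, independently in each block, to obtain $\mathbf y^{L/2}$. The $L$-blocks of the pair $(\mathbf y^L,\mathbf y^{L/2})$ are i.i.d. and independent of the remainder. Put
$$M^L=A(\mathbf y^L)-A(\mathbf y^{L/2}),\qquad V_a=\sum_{i\in I_a}\sum_j|M^L_{ij}| .$$

Stability alone gives $\mathbf E\sum V_a^2\le C\Delta^2n$, which does not decay with $L$. The key step gains a power of $L$, by showing that the changed edges do not gather in a few blocks.

**Lemma 2.** $\mathbf E\sum_{a=0}^KV_a^2\le C\Delta^2nL^{-\eta}$.

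*Proof.* Write $x=\mathbf y^L$, $x'=\mathbf y^{L/2}$ and $\theta=1-\eta=2/(1+\gamma)$. Note that $2-\gamma\le\theta$. Let $v_i(x,x')=\sum_j|A_{ij}(x)-A_{ij}(x')|\le2\Delta$. Altering one observation in either sequence changes the vector $v$ by at most $2\Delta$ in $\ell_1$ norm.

In particular, $\sum_aV_a\le2\Delta\sum_aT_a$, where $T_a$ is as in (3). Since $V_1,\dots,V_K$ are exchangeable,
$$\mathbf EV_1\le C\Delta,\qquad \mathbf EV_1V_2\le\frac{\mathbf E(\sum_aV_a)^2}{K(K-1)}\le C\Delta^2L^\theta. \tag{4}$$

Let $h$ be the power of two in $(L^\theta/2,L^\theta]$, and let $q=L/h$. Cut only the blocks $I_1$ and $I_2$ of $x$ into $2q$ pieces of length $h$, and call the result $z$. Let $z'$ equal $z$ on $I_1\cup I_2$ and $x'$ elsewhere. By (3), the $\ell_1$ distance $\xi$ between $v(x,x')$ and $v(z,z')$ satisfies
$$\|\xi\|\le C\Delta\big(qh^{1-\gamma/2}+L^{1-\gamma/2}\big)\le C\Delta L^{\theta/2}.$$

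Let $p_s$ and $\tilde p_s$ be the sums of $v(x,x')$ and $v(z,z')$ over piece $s$. The pieces of $z$ are i.i.d. and independent of the rest of $(z,z')$. So $\tilde p_1,\dots,\tilde p_{2q}$ are exchangeable and nonnegative, which gives
$$\mathbf E\Big(\sum_{s\le q}\tilde p_s\Big)^2\le\tfrac12\,\mathbf E\sum_{s\le2q}\tilde p_s^2+\tfrac14\,\mathbf E\Big(\sum_{s\le2q}\tilde p_s\Big)^2 .$$
Take square roots and return to the $p_s$, using $\sum|p_s-\tilde p_s|\le\xi$ and $p_s\le2\Delta h$:
$$\|V_1\|\le3\|\xi\|+(4\Delta h\,\mathbf EV_1)^{1/2}+\tfrac12\|V_1+V_2\| .$$
The last term is at most $\|V_1\|/\sqrt2+(\mathbf EV_1V_2)^{1/2}$. Absorbing $\|V_1\|/\sqrt2$ and using (4), we get $\|V_1\|\le C\Delta L^{\theta/2}$.

For the remainder, instead cut $I_1$ after $|I_0|$ observations, and make the two sequences agree on $I_0\cup I_1$. This changes $v$ by an $\ell_1$ distance whose $L^2$ norm is at most $C\Delta L^{1-\gamma/2}$. Afterwards $I_0$ is exchangeable with the first part of $I_1$. Hence $\|V_0\|\le\|V_1\|+C\Delta L^{\theta/2}$. Summing over the blocks proves the lemma. ∎

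### A.3 Randomly ordered blocks

Extend $Q,Q^\circ,D,B$ linearly from adjacency matrices to symmetric matrices with zero diagonal, and set
$$H(t)=Q(t)-Q^\circ(t)-u(1-u)B .$$
All five functionals have bounded coefficients.

Fix $L\le w$ and a deterministic matrix $M$ of this kind that vanishes on the rows and columns of $I_0$. Define $V_a$ as above, and write $|V|_2$ and $|V|_\infty$ for the norms of $(V_a)$. Let $M[a,b]=\sum_{i\in I_a,j\in I_b}M_{ij}$ and $r_a=\sum_bM[a,b]$.

Draw independent uniforms $U_1,\dots,U_K$ and arrange the blocks in increasing order of $U_a$. Let $u_t$ be the $\lfloor t/L\rfloor$-th smallest $U_a$, or $0$ if $t<L$. With $e_a(v)=1\{U_a\le v\}-v$, define
$$X=\sum_{a<b}M[a,b]e_ae_b,\qquad Y=\sum_a(r_a-\bar r)e_a,\qquad P=\sum_a\big(M[a,a]-\bar M\big)e_a,$$
where $\bar M$ is the average of the $M[a,a]$.

The processes $\mu_a(v)=e_a(v)/(1-v)$ are independent martingales. Doob's inequality on $[0,1/2]$ and the symmetry $U\mapsto1-U$ give
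$$\mathbf E\sup X^2\le C\sum_{a<b}M[a,b]^2,\qquad \mathbf E\sup\Big(\sum_a\lambda_ae_a\Big)^2\le C\sum_a\lambda_a^2 \tag{5}$$
for any constants $\lambda_a$. In particular, the suprema of $|X|,|Y|,|P|$ have $L^2$ norm at most $C|V|_2$.

**Lemma 3.** *Write $\approx$ when the expected maximum over $t$ of the absolute difference is at most $C(|V|_\infty+n^{-1/18}|V|_2)$. For the rearranged matrix,*
$$Q^\circ\approx X(u_t),\qquad D\approx Y(u_t),\qquad B\approx\tfrac12\sum_aM[a,a],\qquad H\approx\tfrac12(1-2u)P(u_t).$$

*Proof.* Let $\Sigma'$ denote summation over pairs $i<j$ in different blocks.

*Rounding.* Put $v=\lfloor t/L\rfloor/K$ and $\phi_a=1\{U_a\le u_t\}-v$. Replace $\psi_i$ by $\phi_a$ on block $a$. This changes $\psi$ by $O(1)$ on one block and by $O(1/K)$ on the others, so it costs $O(|V|_\infty)$. The functional $D$ becomes exactly $Y(u_t)$. Since $\phi_a^2=v(1-v)+(1-2v)\phi_a$, the within-block part of $Q$ is
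$$\approx\tfrac12u(1-u)\sum_aM[a,a]+\tfrac12(1-2u)P(u_t).$$

For the between-block part, write $\phi_a=e_a(u_t)+\zeta$ with $\zeta=u_t-v$. The Dvoretzky–Kiefer–Wolfowitz inequality gives $\mathbf E\max_t\zeta^2\le C/K$. Moreover,
$$\sum_{a<b}M[a,b]\phi_a\phi_b-X(u_t)=\zeta\sum_a(r_a-M[a,a])e_a(u_t)+\zeta^2\sum_{a<b}M[a,b].$$
By (5) and Cauchy–Schwarz, the expected maximum of the absolute value is at most $CK^{-1/2}|V|_2$. As $K\ge n^{1/3}/2$, we obtain $\Sigma'M_{ij}\psi_i\psi_j\approx X(u_t)$.

*Short pairs.* Let $N_{ij}$ indicate a short pair. Pairs within a block are short. It therefore remains to show that $\Sigma'M_{ij}g_t(i,j)\approx0$ for the two kernels
$$g_t=N\psi_i\psi_j+c_t(1-N)\qquad\text{and}\qquad g_t=\frac{N-\rho}{1-\rho}.$$
Both have average $O(1/n)$ over all pairs. Both are combinations, with bounded coefficients, of $1$, $N$, $N1\{\min(i,j)\le t\}$ and $N1\{\max(i,j)\le t\}$. So it suffices to prove, for each of the last three kernels, that
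$$\Gamma(t):=\Sigma'M_{ij}g_t(i,j)\approx\bar g_t\,\Sigma'M_{ij},$$
where $\bar g_t$ is the average over all pairs. By splitting $M$ into positive and negative parts, we may assume $M\ge0$.

A pair from different blocks lands in a uniformly chosen pair of distinct blocks. Shifting its ends within their blocks changes $g_t$ only if an end is within $L$ of $t$, or its lag is within $2L$ of $w$. Hence its expected kernel value is $\bar g_t+O(L/n)$, and $\mathbf E\Gamma(t)=\bar g_t\Sigma'M_{ij}+O(|V|_\infty)$.

For the variance, use the spectral gap inequality for a uniform permutation $\pi$ and a uniform transposition $\sigma$ (Diaconis and Shahshahani, 1981):
$$\mathbf{Var}f(\pi)\le\tfrac{K-1}4\,\mathbf E\{f(\pi)-f(\pi\sigma)\}^2 .$$
It gives $\mathbf{Var}\,\Gamma\le C\sum_a\mathbf E\Gamma_a^2$, where $\Gamma_a$ collects the terms with an end in block $a$. Each pair is short with probability $O(w/n)$, so Cauchy–Schwarz gives $\mathbf E\Gamma_a^2\le CV_a^2w/n$. Thus $\mathbf{Var}\,\Gamma(t)\le Cn^{-1/3}|V|_2^2$.

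Finally, $\Gamma(t)$ and $\bar g_t$ are nondecreasing in $t$. Take an evenly spaced grid of about $q=n^{2/9}$ values of $t$. Between adjacent grid points, $\bar g_t$ increases by $O(n^{-1/3}/q)$. Since $\sum V_a\le\sqrt n|V|_2$, the expected maximal error is at most
$$C|V|_\infty+C\big(q^{1/2}n^{-1/6}+n^{1/6}/q\big)|V|_2 .$$
This is the stated bound. ∎

**Lemma 4.** *Let $M$ have entries in $\{0,1\}$, with $|V|_\infty\le n^{1/20}$. Suppose that $s_w^2=\sum_{a<b}M[a,b]^2$ and $s_d^2=\sum_a(r_a-\bar r)^2$ are at least $cn$. Then*
$$\Big(\frac{X(u_t)}{u(1-u)s_w},\ \frac{Y(u_t)}{\sqrt{u(1-u)}\,s_d}\Big)\Rightarrow(Z_w^*,Z_{\rm diff}^*).$$
*Each coordinate converges under its own lower bound.*

*Proof.* On $[0,1-\epsilon/2]$, the processes $X/(1-v)^2$ and $Y/(1-v)$ are martingales. Their differentials are $\sum_a\zeta_a\,d\mu_a$ and $\sum_a(r_a-\bar r)\,d\mu_a$, where $\zeta_a(v)=\sum_{b\ne a}M[a,b]\mu_b(v-)$. Their jumps are $O(|V|_\infty)=o(\sqrt n)$.

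We have $d\langle\mu_a\rangle=1\{U_a>v\}(1-v)^{-3}dv$ and $\mathbf E\mu_a^2=s=v/(1-v)$. So the two predictable variations have means $s_w^2s^2$ and $s_d^2s$, and the covariation has mean zero.

Each of these is a sum of $K$ terms of size $O(|V|_\infty^2)$, and each term is independent of all but $O(|V|_\infty^2)$ others. Their variances are therefore $O(n|V|_\infty^6)=o(n^2)$.

By Rebolledo's theorem, martingales with vanishing jumps and predictable covariations converging to a continuous deterministic limit converge to the corresponding Gaussian martingale (Andersen et al., 1993, Theorem II.5.1). After division by $s_w$ and $s_d$, the limit here is $(W_1(s^2),W_2(s))$. Since $\max_t|u_t-t/n|\to0$ in probability, the lemma follows. ∎

### A.4 Proofs of Theorem 4 and the Corollary

For a power of two $\ell\le\bar L$, write
$$A(\mathbf y)-A(\mathbf y^\ell)=\{A(\mathbf y)-A(\mathbf y^{\bar L})\}+\sum_{\ell<L\le\bar L}M^L .$$
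By (3), the first matrix has expected $\ell_1$ norm at most $C\Delta n^{1/3}$.

Delete the rows and columns of $I_0$ from $M^L$, at a cost of $O(V_0)$. What remains has a law invariant under block permutations, so random rearrangement leaves its law unchanged. Lemmas 2 and 3 and (5) then bound its contribution to $Q^\circ$, $D$ and $H$ by $C\Delta\sqrt nL^{-\eta/2}$. Summing over $L$,
$$\mathbf E\max_t|\Phi_{\mathbf y}(t)-\Phi_{\mathbf y^\ell}(t)|\le C\Delta\big(\sqrt n\,\ell^{-\eta/2}+n^{1/3}\big),\qquad\Phi=Q^\circ,D,H. \tag{6}$$
The same bound holds for $\hat\sigma_w$ and $\hat\sigma_d$. Indeed, they are seminorms of the matrix, and their values at $M^L$ are at most $(\sum_{a\ge0}V_a^2)^{1/2}$.

Now apply Lemma 3 with $L=\ell$ to $A(\mathbf y^\ell)$, after deleting the remainder at a cost of $O(\Delta\ell)$. Here $|V|_\infty\le\Delta\ell$ and $|V|_2\le\Delta\sqrt{n\ell}$, so the errors are $o(\sqrt n)$. The errors in (6) are also $o(\sqrt n)$ by assumption. Lemma 4, applied conditionally on the matrix, proves Theorem 4.

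For the Corollary, take $\ell\asymp n^{1/25}$. A given pair lies within a group with probability at most $g/n$. Two distinct pairs both do so with probability at most $(g/n)^2$.

So the expected number of edges inside blocks is at most $\ell g$. The expected number of pairs of distinct edges joining the same two blocks is at most $\ell^2g^2$. Hence $\hat\sigma_w^2=|G|+o_P(n)$. With probability tending to one, a fixed positive fraction of the observations lie in groups of size between $2$ and $2g$, so $|G|\ge cn$. ∎

### A.5 Proof of Theorem 1

Fix $\ell$ and let $x=\mathbf y^\ell$. Constants may now depend on $\ell$ and $\Delta$. We claim that, for the graph built from $x$,
$$\#\{\text{edges inside blocks}\}=o_P(n),\qquad\hat\sigma_w^2=|G|+o_P(n), \tag{7}$$
and, for the $k$-MST,
$$\hat\sigma_d^2=V_G+o_P(n). \tag{8}$$

*Reduction to cells.* Take increasing finite partitions of $\mathcal Y$ that generate its Borel sets. By Condition 2 and martingale convergence, the density of a block is the $L^1(F^{\otimes\ell})$ limit of its averages over products of cells.

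Given $\delta>0$, we can therefore choose a partition and couple $x$ blockwise with a sequence $\tilde x$, altering at most $\delta n+O(1)$ observations in expectation. Conditionally on their cell labels, the $\tilde x_i$ are independent with laws $F(\cdot\mid\text{cell})$.

Each quantity in (7) and (8) changes by $O(1)$ per altered observation, with a constant independent of $\delta$. It is thus enough to prove (7) and (8) for $\tilde x$ with a fixed partition.

Discard cells of probability zero. With probability tending to one, each cell $c$ holds $n_c\asymp n$ observations. Given the labels and the unordered marked observations in each cell, the observations are placed uniformly at random among the indices carrying their label.

*Proof of (7).* Under this random placement, an edge falls inside a block with probability $O(1/n)$. Two adjacent edges join the same two blocks with probability $O(1/n)$, and two disjoint edges do so with probability $O(1/n^2)$. There are $O(n)$, $O(n)$ and $O(n^2)$ such objects, respectively. So all three expected counts are bounded, which gives (7).

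*Proof of (8).* We first show that $o_P(n)$ edges of the $k$-MST join different cells. Choose compact subsets of the cells with total probability at least $1-\delta'$. They are separated by some $r>0$. Cover each of them by finitely many subsets of diameter less than $r$, and consider two such subsets from different cells.

If both contain more than $2\Delta$ observations, each is connected in every residual graph by edges shorter than $r$. Each forest then has at most one edge between them. Otherwise the degree bound allows only $O(1)$ edges between them. The expected number of edges with an end outside the compact sets is $O(\delta'n)$, and $\delta'$ is arbitrary. This proves the assertion.

Cell $c$ spans at most $kn_c$ edges, while $|G|=k(n-1)$. Therefore
$$\text{cell }c\text{ spans }kn_c-o_P(n)\text{ edges}. \tag{9}$$
In particular, the mean degree $\bar d_c$ in cell $c$ differs from the overall mean degree $\bar d$ by $o_P(1)$. Now
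$$\hat\sigma_d^2-V_G=\sum_a\sum_{i\ne j\in I_a}(|G_i|-\bar d)(|G_j|-\bar d)+O(1).$$
Under the random placement, a term with labels $c,c'$ has mean $(\bar d_c-\bar d)(\bar d_{c'}-\bar d)+O(1/n)$. So the mean of the sum given the labels is $o_P(n)$. Its variance given the labels is $O(n)$ by stability and the Efron–Stein inequality. This proves (8).

*Conclusion.* By (7), $\sum_aM[a,a]^2=o_P(n)$ for $M=A(x)$. Lemma 3 and (5) then give $\max_t|H_x(t)|=o_P(\sqrt n)$. Lemmas 3 and 4 give the asserted limits of $Q_x^\circ$ and $D_x$ on the events where their normalizers are at least $cn/2$. By (7) and (8), the normalizers may be taken to be $|G|$ and $V_G$.

Passing from $x$ back to $\mathbf y$ changes $|G|$ and $V_G$ by at most $C\Delta^2n/\ell$ in expectation, with $C$ independent of $\ell$. It changes the three processes as in (6). Let $n\to\infty$ and then $\ell\to\infty$, and use (2). ∎

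### A.6 Proof of Theorem 2

Put $g=\lceil\log^2n\rceil$. We ignore probabilities smaller than every power of $1/n$. In particular, groups of observations separated by more than $g$ time steps may be treated as independent. The symbol $\lesssim$ hides constants and powers of $\log n$. Fix $\delta>0$, small in terms of $k$ and $p$.

*Reduction.* Use the decomposition in A.4 with $\ell=1$. Apply Lemma 3 to $B$ for the i.i.d. sequence $\mathbf y^1$ and for each $M^L$. For $M^L$ we have $V_a\le2\Delta L$, so Lemma 2 bounds the expected error by
$$C\min(L,\sqrt nL^{-\eta/2})+Cn^{4/9}L^{-\eta/2}.$$
These errors add up to $o(\sqrt n)$. Let $\mathcal W(x)$ be the set of edges of $G(x)$ inside an $L$-block. It suffices to prove, uniformly in $L$, that
$$\mathbf E|\mathcal W(\mathbf y^L)\,\triangle\,\mathcal W(\mathbf y^{L/2})|\lesssim n^{1/2-\delta}. \tag{10}$$
For $L\ge n^{1/2+\delta}$ this follows from stability and (3). Below, $x$ denotes either of the two sequences.

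*Crude bounds.* By (H), an edge $ij$ survives in a subsample made of $i$, $j$ and at least $n/(4g)$ other indices, more than $g$ apart from each other and from $i,j$. Suppose that the observations at $i$ and $j$ are independent. Exchangeability and the degree bound then show that the edge has probability $\lesssim1/n$, even conditionally on the marked observation at $i$. Together with Hölder's inequality, this gives
$$\mathbf P(A_{ij}=1)\lesssim n^{-1}\ \text{ if }|i-j|>g,\qquad \mathbf P(A_{ij}=1)\lesssim n^{-1+1/p}\ \text{ otherwise}. \tag{11}$$
Hence $\mathbf E|\mathcal W(x)|\lesssim L+n^{1/p}$, which proves (10) for $L\le n^{1/2-\delta}$. From now on, $n^{1/2-\delta}<L<n^{1/2+\delta}$.

*A common envelope.* Let $R\asymp n^{4\delta}$ be a power of two. Split the $L$-blocks into pieces of length $R$, and delete the first $g$ observations of each piece. The remaining subsample is the same for both sequences, and its pieces are i.i.d.

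Let $\mathcal W'$ consist of the edges of its $k$-MST that join different pieces of one $L$-block. By exchangeability, $\mathbf E|\mathcal W'|\le kn/K=kL+O(n^{2\delta})$. By (H) and (11),
$$\mathbf E|\mathcal W(x)\setminus\mathcal W'|\lesssim L/R+R+n^{1/p}\lesssim n^{1/2-3\delta}.$$
So (10) will follow from the matching lower bound
$$\mathbf E|\mathcal W(x)|\ge kL(1-\varepsilon_n),\qquad\varepsilon_n\lesssim n^{-4\delta}. \tag{12}$$

*Local certificates.* We use the fact that most spanning tree edges attach a small component, as in Aldous and Steele (1992). No edge is $0$-certified. Call $e$ *$j$-certified* if there is a set $\mathcal C$ of at most $R$ vertices, containing exactly one end of $e$, such that every earlier edge leaving $\mathcal C$ is $(j-1)$-certified. "Certified" means $k$-certified.

Induction shows that a $j$-certified edge lies in the first $j$ forests. It also shows that the edge remains $j$-certified in any subsample containing its ends.

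All but $\lesssim n/R$ edges of $G$ are certified. To see this, let $e$ lie in forest $j$. Take for $\mathcal C$ the smaller of the two components that $e$ merges in Kruskal's algorithm for that forest. Every earlier edge leaving $\mathcal C$ lies in a previous forest.

At most $n/R$ edges of forest $j$ have $|\mathcal C|>R$. Each vertex lies in at most $1+\log_2n$ of these sets, because its component at least doubles each time. If $b_j$ counts the edges of the first $j$ forests that are not $j$-certified, then $b_j\le n/R+(3+2\log_2n)b_{j-1}$. The assertion follows.

A certificate involves $O(R^k)$ pairs $(v,e')$, where $v$ lies in the set chosen for $e'$. To each pair attach the ball of marked points whose edge to $v$ would precede $e'$. Each ball contains at most $R+\Delta$ sample points. Adding points outside these balls preserves the certificate.

Balls with a given centre are nested. Apply a binomial tail bound to a well-separated subsample and take a union bound over centres. This shows that each of these balls has probability $\lesssim R/n$. Their union $\Gamma$ therefore has probability $\lesssim R^{k+1}/n$.

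*Proof of (12).* Let $\mathcal S$ be the sample outside $I_1\cup I_2$. Add two independent points with law $F$, and let $\mathcal E$ be the event that their pair is certified in this enlarged sample. The crude bound gives $\mathbf P(\mathcal E)\lesssim1/n$, also conditionally on either one of the added points.

An observation from $I_1$ and one from $I_2$ form such a pair. If their edge is certified in the full sample, then $\mathcal E$ occurs. All but $\lesssim n/R+L+n^{1/p}$ edges, in expectation, are certified and join distinct $L$-blocks. Block exchangeability thus gives
$$\mathbf P(\mathcal E)\ge\frac{2k}n(1-\varepsilon_n'),\qquad\varepsilon_n'\lesssim n^{-4\delta}.$$

Now take $i,j\in I_1$ with $|i-j|>3g$. They also form such a pair. On $\mathcal E$, choose a certificate using only $\mathcal S$ and these two points. Then $A_{ij}=1$ unless some other observation $x_l$, with $l\in I_1\cup I_2$, falls in $\Gamma$.

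If $l$ is more than $g$ from both $i$ and $j$, independence gives $\mathbf P(\mathcal E,x_l\in\Gamma)\lesssim R^{k+1}/n^2$. Otherwise, say $|l-i|\le g$. Then $x_j$ is independent of $(x_i,x_l)$, whose density $f$ has bounded $L^p$ norm. Hölder's inequality under the product law $\mathbf P_0$ gives
$$\mathbf P(\mathcal E,x_l\in\Gamma)\le(\mathbf E_0f^p1_{\mathcal E})^{1/p}\,\mathbf P_0(\mathcal E,x_l\in\Gamma)^{1-1/p}\lesssim n^{-1}(R^{k+1}/n)^{1/2}.$$
For small $\delta$, the sum over all $l$ is $\lesssim n^{-1-4\delta}$. Summing the resulting lower bound on $\mathbf P(A_{ij}=1)$ over such pairs in all blocks proves (12). ∎

### A.7 Proof of Theorem 3

Fix large integers $\nu$ and $\lambda$. Choose even integers $N_j$ increasing rapidly, with $N_{j+1}\ge2N_j$, and put $n_j=N_j^2$ and $L_j=\lambda N_j$.

Independently for each level $j\ge1$ and each time, start with probability $\nu/n_j$ a *run* covering $L_j$ consecutive times. Let $\chi_i$ be the highest level covering $i$, or $0$ if there is none. It is finite almost surely. Set $\mathbf y_i=3\chi_i+\xi_i$, with independent uniform $\xi_i$ on $[0,1]$.

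The sequence is stationary and has Lebesgue densities. Times up to $0$ and times from $r$ on interact only through runs that cover both $0$ and $r$. Resampling those runs gives
$$\beta(r)\le2\sum_{L_j>r}\nu L_j/n_j\le4\nu\lambda^2/r .$$

Take $n=n_j$ and $t=n/2$. With probability tending to one, no higher-level run meets $[1,n]$. Moreover, the level-$j$ runs that meet it are more than $w$ apart, and each lies within one half. Their numbers $a,b$ in the two halves converge to independent Poisson variables with mean $\nu/2$.

Given $(\chi_i)$, the MST is a path that visits each class $\{i:\chi_i=c\}$ in uniformly random order. By Efron–Stein, the conditional variance of $Q^\circ(t)$ is at most $Cn$, with $C$ absolute. Write $g(i,i')$ for the kernel of $Q^\circ(t)$. The conditional mean is
$$\sum_c\frac2{n_c}\sum_{i<i'\text{ in class }c}g(i,i')+O(j).$$
Pairs within a level-$j$ run are short. So, when $a+b>0$, class $j$ contributes
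$$\frac{L_j}4\Big\{\frac{(a-b)^2}{a+b}-1\Big\}+o_P(\sqrt n).$$

Keep $N_1,\dots,N_{j-1}$ fixed and let $N_j$ grow. A lower class is then a finitely dependent stationary set of positive density, with $O_P(\sqrt n)$ indices removed. The kernel $g$ is bounded, has total sum zero, and has row sums $O(w)$. A second moment calculation bounds its sum over the class by $O_P(w\sqrt n+n)$. The class therefore contributes $o_P(\sqrt n)$. Choosing the $N_j$ successively large enough makes the total of these errors $o_P(\sqrt{n_j})$.

It follows that $Z_w^\circ(n/2)=\lambda\{(a-b)^2/(a+b)-1\}+O_P(1)$, where the asymptotic bound on the error does not depend on $\nu$ or $\lambda$. As $\nu\to\infty$, the ratio tends in law to $\chi_1^2$. Choose $\nu$ large, and then $\lambda$ large. ∎

### A.8 Proof of Theorem 5

By Theorem 1(a) and a union bound, with limiting probability at least $1-\alpha$ no homogeneous interval is flagged.

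Consider an interval of length $n'\asymp n$ with one change at relative position $u_0\in(0,1)$, from law $F$ to law $F'$. Let $\bar F=u_0F+(1-u_0)F'$, and let $f,f'$ be the densities of $F,F'$ with respect to $\bar F$. We claim that, uniformly in $u$ and in probability,
$$\frac{Q^\circ(t)}{n'}\to k\int g_u^2\,d\bar F,\qquad g_u=(u\wedge u_0)(1-u\vee u_0)(f-f'). \tag{13}$$
This extends the limit of Henze and Penrose (1999) to the present setting.

Cut the joint sequence into blocks of a fixed length $\ell$, which alters $O(n/\ell)$ observations in expectation. Make the reduction to cells of A.5 with reference law $\bar F$, simultaneously for the two block laws. Discard the at most two blocks that are incomplete or contain the change, replacing their entries by independent draws from $\bar F$. The proof of (9) applies unchanged.

An edge inside cell $c$ is placed on a uniformly random pair with that label. Its expected kernel value is $\bar\psi_c^2+o(1)$, where $\bar\psi_c$ is the average of $\psi_i$ over those indices. By the law of large numbers, $n_c/n'\to\bar F(c)$, and $\bar\psi_c$ tends to the $\bar F$-average of $g_u$ on $c$. The variance of $Q^\circ(t)$ given the labels is $O(n)$.

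Refining the partition and letting $\ell\to\infty$ proves (13) for each $u$. Uniformity follows because $Q^\circ$ changes by $O(1)$ when $t$ increases by one.

Thus $Z_w^\circ/\sqrt{n'}$ converges uniformly to a positive multiple of
$$\frac{(u\wedge u_0)^2(1-u\vee u_0)^2}{u(1-u)}.$$
This function is positive, and has its unique maximum at $u_0$. So every interval with some $\theta_j$ in its interior is flagged with probability tending to one.

By the spacing assumption, these intervals merge into exactly $m$ disjoint intervals, each with its change in the middle third. Applying (13) to the merged intervals gives $\hat\tau_j/n\to\theta_j$ on the event that no homogeneous interval is flagged. ∎
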